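\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ep}{\operatorname{Ep}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Continuity of the renormalized volume]{Continuity of the renormalized volume by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the renormalized volume is continuous under geometric limits that are geometrically finite, with cusps of either rank. The renormalized volume is a fixed linear combination of the volumes of three regions of finite volume, and each of these volumes converges. We then recover the theorem that on an acylindrical manifold every minimizing sequence converges to the geodesic class.
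\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume $V_R$ of a hyperbolic $3$-manifold is what remains of its volume once the divergent terms are removed; see \cite{KS} for the convex co-compact theory. Guillarmou, Moroianu and Rochon \cite{GMR} defined $V_R$ in the presence of rank-$1$ cusps and proved that it is continuous along certain degenerations. They solve a Hamilton--Jacobi equation on a manifold with corners and follow the solution as the cusp forms. Vargas Pallete \cite{VP16} adapted this analysis to limits with cusps of both ranks, and deduced that on an acylindrical manifold $V_R$ is minimized at the geodesic class. The extension in \cite{VP17} rests on the same analysis. Here we prove both results of \cite{VP16} without any asymptotic analysis at the cusps.

Section \ref{sec:sequences} shows that the convex cores of a converging sequence stay near finitely many geodesic segments, along which the injectivity radius decays exponentially. Hence no volume escapes (Proposition \ref{prop:limit}). In Section \ref{sec:volume} we remove from the manifold the horoballs determined by the Poincar\'e metric at infinity, scaled by $e^t$. Beyond a uniform threshold for $t$, the remaining volume is given by an exact formula with three terms, and the constant term is $V_R$ (Proposition \ref{prop:formula}). Montel's theorem and dominated convergence then give continuity (Theorem \ref{thm:main}). Section \ref{sec:consequences} treats the minimum (Theorem \ref{thm:min}). There Ekeland's principle replaces the unlinking of short geodesics and the end invariant combinatorics used in \cite{VP16}.

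Several ingredients have earlier sources. Convergence of limit sets and of truncated convex cores is studied in \cite{JM,McMullen,MjSeries}; we prove the version we need directly. The envelope of horospheres and its volume element are due to Epstein \cite{Epstein}, and their use for $V_R$ to Krasnov and Schlenker \cite{KS}. Our contribution is to make the envelope embedded beyond a threshold that is uniform in the cusps and along the sequence, so that no limit in $t$ is ever taken. The idea of studying the infimum through points with small Schwarzian derivative comes from Bridgeman, Brock and Bromberg \cite{BBB19}, who obtain such points from a gradient flow; see \cite{BBB23} for quantitative results. The last step of Theorem \ref{thm:min}, a comparison of doubled manifolds, is that of \cite{VP16}.

\section{On boundedly generated sequences with geometrically finite limit}\label{sec:sequences}

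Kleinian groups are torsion-free and non-elementary throughout. For such a group $\Gamma$, let $\Lambda$ be the limit set, $\Omega$ its complement and $C\subset\HH$ its convex hull. Objects attached to $\Gamma_n$ carry the index $n$. We write $\Nb_r$ for closed $r$-neighborhoods, and $K$ for constants that may change from line to line. The group is \emph{geometrically finite} if $\Nb_1(C)/\Gamma$ has finite volume. Equivalently, $C/\Gamma$ is the union of a compact set and finitely many standard cusps \cite{Bow93}.

The visual metric on the sphere at infinity, seen from a point $x=(w_0,y)$ of the upper half-space, has density
\begin{equation}\label{eq:visual}
v_x(w)=\frac{2y}{|w-w_0|^2+y^2}.
\end{equation}
Its logarithm is $1$-Lipschitz in $x$. Call $\Gamma$ \emph{$\theta$-wide} if for every $x\in C$ there are three points of $\Lambda$ at mutual $v_x$-distance at least $\theta$.

Recall that $\Gamma_n\to\Gamma$ \emph{geometrically} if every element of $\Gamma$ is the limit of a sequence $g_n\in\Gamma_n$, and all accumulation points of such sequences lie in $\Gamma$. Fix $o\in C$. We use three standard consequences: every point of $\Lambda$ is a limit of points of $\Lambda_n$; the injectivity radii of the $\Gamma_n$ are uniformly bounded below on each compact subset of $\HH$; and the indicator functions of the Dirichlet domains centered at $o$ converge almost everywhere.

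\begin{defi}
The sequence $\Gamma_n$ is \emph{boundedly generated} if, for some $R$, each $\Gamma_n$ is generated by elements moving $o$ at most $R$.
\end{defi}

An algebraically convergent sequence of finitely generated groups has this property. So does the constant sequence of a geometrically finite group.

\begin{prop}\label{prop:limit}
Let $\Gamma_n$ be boundedly generated and converge geometrically to a geometrically finite group $\Gamma$. After discarding finitely many terms:
\begin{enumerate}
\item $\Lambda_n\to\Lambda$ in the Hausdorff metric.
\item For each $t\ge0$ there is $K$ such that, for all $n$ and $T\ge0$, the part of $\Nb_t(C_n)/\Gamma_n$ farther than $T$ from the image of $o$ has volume at most $Ke^{-T}$.
\item There is $\theta>0$ such that every $\Gamma_n$ is $\theta$-wide.
\end{enumerate}
\end{prop}

For each cusp of $\Gamma$ choose a parabolic $p\in\Gamma$, with fixed point $\xi$. Let $Y$ be the $\Gamma$-orbit of $o$ and of the finitely many rays $[o,\xi)$. By geometric finiteness, $Y\subset C\subset\Nb_{Q_0}(Y)$ for some $Q_0$.

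For each $p$ choose $p_n\in\Gamma_n$ converging to $p$, and let $\xi_n$ be its attracting or unique fixed point. All fixed points of $p_n$ tend to $\xi$. In coordinates where $o=(0,1)$ and $\xi_n=\infty$ we have $p_n(w)=a_nw+b_n$, where $|a_n|\ge1$, $a_n\to1$ and $|b_n|$ has a positive limit. Define the \emph{spoke}
\[
\sigma_n(s)=(0,e^s),\qquad 0\le s\le s_n:=\log\Big|\frac{b_n}{a_n-1}\Big|,
\]
which is a whole ray if $p_n$ is parabolic. Note that $s_n\to\infty$. Let $Y_n$ be the $\Gamma_n$-orbit of $o$ and of the spokes. We say that $g\sigma_n(s)$ has \emph{depth} $s$, and that $go$ has depth $0$. For large $n$ the following hold.

\begin{itemize}
\item[(a)] \emph{$p_n$ moves each point of the ball $B(\sigma_n(s),r)$ at most $Ke^{r-s}$.} Indeed, it moves $(w,y)$ at most $\log|a_n|+|(a_n-1)w+b_n|/y$. On the ball $|w|\le e^ry$ and $y\ge e^{s-r}$, while $\log|a_n|\le|a_n-1|\le|b_n|e^{-s}$.

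\item[(b)] \emph{The ray $[o,\xi_n)$, and the axis of $p_n$ if there is one, lie in $\Nb_3(Y_n)$.} The axis is the vertical line over a point of modulus $e^{s_n}$, so the ray is within $1$ of it from $\sigma_n(s_n)$ onwards. Also, $p_n$ translates the axis by less than $1$.

\item[(c)] \emph{$Y_n\to Y$ on compact sets.} Every point of $Y$ is clearly a limit of points of $Y_n$. Conversely, a bounded sequence of points of $Y_n$ has bounded depth, by (a) and the bound on the injectivity radius. The group elements involved are then bounded, so the sequence accumulates only on $Y$.
\end{itemize}

\begin{lem}\label{lem:spokes}
There is $Q$ such that $C_n\subset\Nb_Q(Y_n)$ for all large $n$.
\end{lem}

\begin{proof}
Put $q=\max(Q_0+1,5)$. We claim that for each $L$, once $n$ is large, every segment $[x,x']$ of length at most $L$ with ends in $Y_n$ lies in $\Nb_q(Y_n)$. Suppose there is a sequence of counterexamples. Passing to a subsequence, there are two cases.

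If one end has bounded depth, translate by $\Gamma_n$ so that the segments stay bounded. By (c) they subconverge to a segment with ends in $Y$, which lies in $C\subset\Nb_{Q_0}(Y)$. By (c) again they eventually lie in $\Nb_{Q_0+1}(Y_n)$, a contradiction.

If both depths tend to infinity, consider the two conjugates of the elements $p_n$ that belong to the spokes through $x$ and $x'$. By (a) they move $x$ by distances tending to $0$, so by the Margulis lemma they have the same fixed points. The rays that prolong the two spokes therefore end at the same point, or at the two ends of a common axis. Triangles in $\HH$, ideal or not, are $1$-slim, so $[x,x']$ is within $2$ of these rays and this axis. By (b) it lies in $\Nb_5(Y_n)$. This proves the claim.

Put $\ell=\max(R,4q)$. By bounded generation, any two points of $Y_n$ are joined by a chain $x_0,\dots,x_m$ in $Y_n$ with steps of length at most $\ell$. Take one with $m$ minimal. Then
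\begin{equation}\label{eq:chain}
\tfrac{\ell}{2}\,(|i-j|-1)\le d(x_i,x_j)\le\ell\,|i-j|\qquad\text{whenever }|i-j|\le L/\ell .
\end{equation}
For the first inequality, cut $[x_i,x_j]$ into $\lceil 2d(x_i,x_j)/\ell\rceil$ equal pieces and use the claim to move each cut point at most $\ell/4$ into $Y_n$. This gives a competing chain.

Local quasi-geodesics are quasi-geodesics, and quasi-geodesics are stable \cite[Chapter 3]{CDP}. That is, there are $L$ and $Q_1$, depending only on $\ell$, such that any chain satisfying \eqref{eq:chain} is within Hausdorff distance $Q_1$ of $[x_0,x_m]$. Fix this $L$. For large $n$, every segment with ends in $Y_n$ lies in $\Nb_{Q_1}(Y_n)$, and hence so does every geodesic with ends in $\Lambda_n$. Each point of $C_n$ lies in an ideal tetrahedron with vertices in $\Lambda_n$, so within $2$ of such a geodesic. Take $Q=Q_1+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
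(1) Let $\zeta$ be an accumulation point of the sets $\Lambda_n$. Join it by a geodesic to another point, chosen in $\Lambda$. This geodesic is a limit of geodesics in $C_n$, so it lies in $\Nb_Q(Y)\subset\Nb_Q(C)$ by Lemma \ref{lem:spokes} and (c). Hence $\zeta\in\Lambda$.

(2) Put $r=t+Q+1$. The set $\Nb_t(C_n)/\Gamma_n$ is covered by the images of $B(o,r)$ and of the balls $B(\sigma_n(s),r)$ with $s$ an integer. By (a), the distinct elements $p_n^j$, $1\le j\le e^s$, move $\sigma_n(s)$ at most $K$. So $B(\sigma_n(s),r+K)$ covers the image of $B(\sigma_n(s),r)$ at least $\lfloor e^s\rfloor$ times, and that image has volume $O(e^{-s})$. Only the balls with $s>T-r$ reach distance $T$. Now sum over them.

(3) Moving the viewpoint by $r$ changes visual distances by a factor at most $e^r$. From $o$ we see three uniformly separated points of $\Lambda_n$, by (1). By Lemma \ref{lem:spokes} it remains to treat the points $(0,y)$ of a spoke with $y$ larger than a fixed constant.

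Choose $\eta_n\in\Lambda_n$ converging to a point other than $\xi$. In our coordinates $\eta_n$ is bounded, and for large $n$ its forward $p_n$-orbit tends to $\infty$. Let $y\ge\max(2|\eta_n|,|b_n|)$. Since $|p_n(w)|\le2|w|+|b_n|$, the first point of the orbit with modulus at least $y$ has modulus at most $3y$. This point, $\eta_n$ and $\infty$ lie in $\Lambda_n$ and are uniformly separated as seen from $(0,y)$.
\end{proof}

\section{Renormalized volume and its continuity}\label{sec:volume}

Let $N=\HH/\Gamma$ be geometrically finite, with metric $g$ and conformal boundary $S=\Omega/\Gamma$. Let $h=\lambda^2|dz|^2$ be the Poincar\'e metric of $\Omega$, of curvature $-1$. Let $\phi$ be the Schwarzian derivative of the local inverses of the covering maps from the unit disk $\DD$ to the components of $\Omega$. It is a holomorphic quadratic differential on $S$. Put
\[
\|\phi\|=|\phi|/\lambda^2,\qquad A=\int_S dA_h=2\pi|\chi(S)|,\qquad \Phi=\int_S\|\phi\|^2\,dA_h .
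\]

\begin{defi}[\cite{GMR,VP16}]
Let $\mathcal V\subset N$ be closed and of finite volume. A \emph{geodesic boundary defining function} is a smooth function $\hat\rho$ on $(N\cup S)\setminus\mathcal V$ with $|d\log\hat\rho|_g=1$ and $\hat\rho^2g|_S=h/4$, whose gradient lines identify this set with $[0,\epsilon)\times S$, $\hat\rho$ being the first coordinate. The renormalized volume is
\[
V_R(N)=\vol(\mathcal V)+\operatorname{FP}_{\tau=0}\int_{N\setminus\mathcal V}\hat\rho^{\,\tau}\,d\!\vol ,
\]
where $\operatorname{FP}$ is the finite part of the meromorphic continuation from $\operatorname{Re}\tau>2$.
\end{defi}

Two such functions agree near each point of $S$, by local uniqueness for the Hamilton--Jacobi equation. Their gradient lines are geodesics, so they agree wherever both are small, and the choice does not affect $V_R$. Existence will follow from the proof of Proposition \ref{prop:formula}. If $S$ is empty, $V_R$ is the ordinary volume.

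\begin{theorem}\label{thm:main}
Let $\Gamma_n$ be a boundedly generated sequence of geometrically finite groups converging geometrically to a geometrically finite group $\Gamma$. Put $M_n=\HH/\Gamma_n$ and $N=\HH/\Gamma$. Then
\[
\lim_{n\to\infty}V_R(M_n)=V_R(N).
\]
Moreover $A_n\to A$ and $\Phi_n\to\Phi$.
\end{theorem}

This contains \cite[Theorem 1]{VP16}. In an admissible degeneration on a manifold $M$, the metrics converge away from the curves that become cusps, and the complement of these curves carries $\pi_1M$. So a fixed set of generating loops has bounded length. The theorem also covers the sequences on acylindrical manifolds in \cite[Section 2]{VP16}, which are normalized to converge algebraically. We discuss other choices of base point at the end of Section \ref{sec:consequences}.

Define
\[
E(x)=\sup_{z\in\Omega}\log\frac{v_x(z)}{\lambda(z)},\qquad V(t)=\vol\big(\{E\le t\}/\Gamma\big),
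\]
with $E=-\infty$ if $\Omega$ is empty. Otherwise $E$ is $\Gamma$-invariant and $1$-Lipschitz, and $\{E\le t\}$ is the complement of a union of horoballs, one at each point of $\Omega$.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item If $\Omega\neq\emptyset$, the supremum defining $E(x)$ is attained.
\item If $\Lambda_n\to\Lambda$, then $E_n\to E$ pointwise.
\item If $\Gamma$ is $\theta$-wide, then $E\le c$ on $C$, for some $c=c(\theta)>0$.
\item For $t\ge0$ we have $\{E\le t\}\subset\Nb_t(C)$. In particular $V(t)$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
By the Schwarz lemma, $2e^{E(x)}$ is the supremum of $v_x(f(0))\,|f'(0)|$ over all holomorphic maps $f\colon\DD\to\Omega$. By Montel's theorem, maps that each omit three points at mutual distance at least $\theta$ form a normal family. This gives (3).

If $\Lambda_n\to\Lambda$, a non-constant limit of maps into $\Omega_n$ is a map into $\Omega$, by Hurwitz's theorem. With normality, this gives (1) and $\limsup E_n\le E$. Conversely, if $f$ maps into $\Omega$ and $r<1$, then $\zeta\mapsto f(r\zeta)$ maps into $\Omega_n$ for large $n$. So $\liminf E_n\ge E$.

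For (4), let $x$ be at distance $d>0$ from $C$. Choose coordinates with $x=(0,e^{-d})$ and with nearest point $(0,1)\in C$. The unit hemisphere supports $C$, so $\DD\subset\Omega$ and $\lambda(0)\le2$. Since $v_x(0)=2e^d$, we get $E(x)\ge d$.
\end{proof}

\begin{prop}\label{prop:formula}
For each $\theta>0$ there is $t_0>0$ with the following property. If $\Gamma$ is geometrically finite and $\theta$-wide, then $E\le t_0$ on $C$, $\|\phi\|\le e^{2t_0}$ on $S$, and
\begin{equation}\label{eq:formula}
V(t)=V_R(N)+\frac A4\,(\sinh2t+2t)+\frac\Phi2\,e^{-2t}\qquad\text{for all }t>t_0 .
\end{equation}
\end{prop}

\begin{proof}
We may assume $\Omega\ne\emptyset$. Put $u=1/\lambda$. For $z\in\Omega$ and $t\in\mathbb R$, let $\Ep(z,t)$ be the unique point $x$ such that $e^t/v_x$ and $u$ agree to first order at $z$. This is Epstein's map. Its definition does not depend on the coordinates, so it is $\Gamma$-equivariant. By \eqref{eq:visual},
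\begin{equation}\label{eq:Ep}
\Ep(z,t)=\big(z-e^{-t}y\,\nabla u(z),\ y\big),\qquad y=\frac{2e^{-t}u(z)}{1+e^{-2t}|\nabla u(z)|^2}.
\end{equation}

\emph{The map is a bijection beyond a uniform threshold.} Given $z$, choose coordinates with $z=0$ in which the largest open horoball at $z$ that misses $C$ touches $C$ at $(0,1)$. The unit hemisphere supports $C$, so $\DD\subset\Omega$. The Schwarz lemma and Lemma \ref{lem:E}(3) give
\[
u(w)\ge\tfrac12(1-|w|^2)\ \text{ on }\DD,\qquad u(w)\le\tfrac12e^c(1+|w|^2)\ \text{ on }\Omega .
\]
Thus $\log\lambda$ is bounded on $|w|\le3/4$. Since $\Delta\log\lambda=\lambda^2$, interior estimates bound the first and second derivatives of $u$ on $|w|\le1/2$. Use Taylor's formula on this disk and the upper bound for $u$ outside it. We obtain $K=K(c)$ with
\[
u(w)\le u(0)+\nabla u(0)\cdot w+K|w|^2\qquad\text{for all }w\in\Omega\setminus\{\infty\}.
\]
On the other hand, for $x=\Ep(0,t)$ the function $e^t/v_x$ is the quadratic polynomial
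\[
u(0)+\nabla u(0)\cdot w+\frac{e^t}{2y}|w|^2,
\]
and $y\le2e^{-t}u(0)\le e^{c-t}$. Choose $t_0\ge c$ with $e^{2t_0-c}>2K$. For $t>t_0$ we conclude that $v_x/\lambda<e^t$ at every point of $\Omega$ other than $z$, including $\infty$ if it belongs to $\Omega$. So $E(\Ep(z,t))=t$, and $z$ is the only point where the supremum is attained.

Conversely, if $E(x)=t$ and the supremum is attained at $z$, then $x=\Ep(z,t)$. By Lemma \ref{lem:E}(1), $\Ep$ is therefore a bijection from $\Omega\times(t_0,\infty)$ onto $\{E>t_0\}$.

\emph{Its differential.} Now choose coordinates with $z=0$ in which the covering map is $f(\zeta)=\zeta+\alpha\zeta^3+\cdots$. Then $\|\phi(0)\|=\frac32|\alpha|$, and $u(f(\zeta))=\frac12(1-|\zeta|^2)|f'(\zeta)|$ gives
\[
u(w)=\tfrac12-\tfrac12|w|^2+\tfrac32\operatorname{Re}(\alpha w^2)+O(|w|^3).
\]
So $\Hess u(0)$ has eigenvalues $-1\pm2\|\phi\|$. By \eqref{eq:Ep}, $x=\Ep(0,t)$ is the point $(0,e^{-t})$. The differential of $\Ep$ sends $\partial_t$ to the downward unit vector, and acts on horizontal vectors by $I-e^{-2t}\Hess u(0)$.

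For all $t>t_0$ the function $e^t/v_x-u$ has a minimum at $0$, so $e^{2t}\ge2\|\phi\|-1$. The same then holds at $t_0$. Hence $\|\phi\|\le e^{2t_0}$, and the differential is invertible for $t>t_0$. Our bijection is thus a diffeomorphism, $|dE|=1$ on its image, and the curves $\Ep(z,\cdot)$ are the gradient lines of $E$. Since $\lambda(0)=2$, the volume form pulls back to
\[
\tfrac14\big(e^t+e^{-t}(1+2\|\phi\|)\big)\big(e^t+e^{-t}(1-2\|\phi\|)\big)\,dA_h\,dt=\big(\cosh^2t-e^{-2t}\|\phi\|^2\big)\,dA_h\,dt .
\]
Therefore $V'(t)=A\cosh^2t-\Phi e^{-2t}$. This gives \eqref{eq:formula} with some constant $V_0$ in place of $V_R(N)$.

\emph{The constant.} Formula \eqref{eq:Ep} is smooth in $(z,e^{-t})$ up to $e^{-t}=0$, with $y\sim2e^{-t}/\lambda(z)$. So $\hat\rho=e^{-E}$ is a geodesic boundary defining function, with $\mathcal V=\{E\le t_0\}/\Gamma$. Hence
\[
V_R(N)=V(t_0)+\operatorname{FP}_{\tau=0}\int_{t_0}^\infty e^{-\tau t}\,V'(t)\,dt .
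\]
The terms $e^{2t}$, $1$, $e^{-2t}$ of $V'$ contribute the finite parts $-\frac12e^{2t_0}$, $-t_0$, $\frac12e^{-2t_0}$. The finite part of the integral is thus $V_0-V(t_0)$, and $V_R(N)=V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:limit} to $\Gamma_n$ and to the constant sequence $\Gamma$. All these groups are $\theta$-wide for one $\theta$, so \eqref{eq:formula} holds for all of them with one $t_0$.

Fix $t>t_0$. By Proposition \ref{prop:limit}(1) and Lemma \ref{lem:E}(2), $E_n\to E$. The level set $\{E=t\}$ is a smooth surface or empty, so it has measure zero. Hence the indicator function of the part of $\{E_n\le t\}$ in the Dirichlet domain of $\Gamma_n$ converges almost everywhere to its counterpart for $\Gamma$. By dominated convergence, the integrals over $B(o,T)$ converge for each $T$. The integrals over the complement of $B(o,T)$ are at most $Ke^{-T}$, by Lemma \ref{lem:E}(4) and Proposition \ref{prop:limit}(2). Therefore $V_n(t)\to V(t)$.

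The functions $1$, $\sinh2t+2t$ and $e^{-2t}$ are linearly independent on $(t_0,\infty)$. So the three coefficients in \eqref{eq:formula} are fixed linear combinations of the values of $V$ at three suitable points, and they converge.
\end{proof}

We record one special case of \eqref{eq:formula}. We have $\phi=0$ exactly when every component of $\Omega$ is a round disk, that is, when the convex core has totally geodesic boundary. Over a round disk, the supremum of $\log(v_x/\lambda)$ is the signed distance from $x$ to the corresponding plane. So in this case $\{E\le t\}=\Nb_t(C)$ and $V(t)=V_C+A\int_0^t\cosh^2s\,ds$, where $V_C$ is the volume of the convex core. Thus
\begin{equation}\label{eq:geodesic}
\phi=0\quad\Longrightarrow\quad V_R=V_C .
\end{equation}

\section{Consequences for acylindrical manifolds}\label{sec:consequences}

Let $M$ be a compact orientable acylindrical $3$-manifold with non-empty boundary, whose interior has a convex co-compact hyperbolic structure. In particular $\partial M$ is incompressible. By Ahlfors--Bers theory, these structures are parametrized by the Teichm\"uller space $\mathcal T$ of $\partial M$, on which the Teichm\"uller metric $d_{\mathcal T}$ is complete. By Thurston's hyperbolization theorem and Mostow rigidity, the double $DM$ is hyperbolic, and exactly one point $X_{\rm geod}\in\mathcal T$ has a convex core with totally geodesic boundary. This is the \emph{geodesic class}, and $\vol(DM)=2V_C(X_{\rm geod})$.

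\begin{theorem}\label{thm:min}
Every sequence in $\mathcal T$ along which $V_R$ tends to its infimum converges to $X_{\rm geod}$. In particular $X_{\rm geod}$ is the unique minimum of $V_R$.
\end{theorem}

We use the following published results.
\begin{itemize}
\item[(i)] $V_R$ is smooth on $\mathcal T$, and its derivative along a Beltrami differential $\mu$ is $\operatorname{Re}\int_S\mu\phi$, up to a universal non-zero factor \cite{TT,KS}.
\item[(ii)] Any sequence in $\mathcal T$ has a subsequence whose holonomies, after conjugation, converge algebraically \cite{Th86}. A further subsequence converges geometrically to a Kleinian group containing the algebraic limit \cite{JM}.
\item[(iii)] Representations converging to a faithful convex co-compact one are eventually quasiconformal deformations of it, with dilatations tending to $1$ \cite{Marden}.
\item[(iv)] A closed hyperbolic manifold obtained by Dehn filling a cusped hyperbolic manifold of finite volume has strictly smaller volume \cite[Theorem 6.5.6]{Th79}.
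\end{itemize}

For geometrically finite $\Gamma$, let $P$ be $\Nb_1(C)/\Gamma$ with small open horoball neighborhoods of the cusps removed. It is a compact manifold with fundamental group $\Gamma$. Its boundary consists of the part $\partial_0P$ at distance $1$ from the core, an annulus for each rank-$1$ cusp and a torus for each rank-$2$ cusp. So the double $DP$ of $P$ along $\partial_0P$ is bounded by tori.

\begin{lem}\label{lem:filling}
Let convex co-compact structures $\Gamma_n$ on $M$ converge geometrically to a geometrically finite group $\Gamma$, with $\Lambda_n\to\Lambda$. For large $n$ there are embeddings $F_n\colon P\to M$ with $F_n^{-1}(\partial M)=\partial_0P$ and $F_{n*}(\gamma)\to\gamma$ for each $\gamma\in\Gamma$. Their doubles exhibit $DM$ as a Dehn filling of $DP$.
\end{lem}

\begin{proof}
Identify $M$ with $\Nb_1(C_n)/\Gamma_n$. Since $C_n\to C$, the nearest point projections converge, so $d(\cdot,C_n)\to d(\cdot,C)$ in $C^1$ on compact sets disjoint from $C$. By the implicit function theorem, a small isotopy of the almost isometric embeddings $P\to\HH/\Gamma_n$ given by geometric convergence produces $F_n$. Doubling, regard $DP$ as a submanifold of $DM$.

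Folding retracts $DM$ onto $M$, so $\pi_1M$ injects into $\pi_1DM$. For large $n$, each boundary torus $\Sigma$ of $DP$ therefore has non-trivial image in $\pi_1DM$, and each component of $DP$ has non-abelian image. A torus in a closed orientable hyperbolic manifold lies in a ball or bounds a solid torus. So $\Sigma$ bounds a solid torus. This solid torus contains no component of $DP$, so its interior is a component of $DM\setminus DP$. The union of $DP$ with these solid tori is open and closed, and hence is all of $DM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Since $\partial M$ is incompressible, the limit set of each structure in $\mathcal T$ is connected. Seen from a point of $C$ it lies in no open hemisphere, so it has diameter at least $\pi/2$. Hence all these groups are $\pi/4$-wide, and Proposition \ref{prop:formula} applies with one $t_0$. Since $\Nb_1(C)\subset\{E\le t_0+1\}$ and $A=2\pi|\chi(\partial M)|$, formula \eqref{eq:formula} gives $K=K(M)$ with
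\begin{equation}\label{eq:lower}
\vol(\Nb_1(C)/\Gamma)\le V_R+K .
\end{equation}
In particular $V_R$ is bounded below.

Take a minimizing sequence. By Ekeland's principle \cite{Ekeland}, we can move its terms by distances tending to $0$ and obtain a minimizing sequence $X_n$ such that, for some $\epsilon_n\to0$,
\[
V_R(X)\ge V_R(X_n)-\epsilon_n\,d_{\mathcal T}(X,X_n)\qquad\text{for all }X\in\mathcal T .
\]
It suffices to show that every subsequence of $X_n$ has a further subsequence converging to $X_{\rm geod}$. Applying (i) with $\mu=\pm\bar\phi_n/|\phi_n|$ gives $\int|\phi_n|\to0$. As $\|\phi_n\|\le e^{2t_0}$, it follows that $\Phi_n\to0$.

By (ii) we may assume that the holonomies $\psi_n\colon\pi_1M\to\Gamma_n$ converge to a representation $\psi$, and that $\Gamma_n\to\Gamma\supset\psi(\pi_1M)$ geometrically. Every point of $C$ is a limit of points of $C_n$. By Fatou's lemma and \eqref{eq:lower}, $\Nb_1(C)/\Gamma$ has finite volume, so $N=\HH/\Gamma$ is geometrically finite. Theorem \ref{thm:main} now gives $V_R(N)=\inf V_R$, $A>0$ and $\Phi=0$. So the convex core of $N$ has non-empty totally geodesic boundary. The core is $3$-dimensional, because $\pi_1M$ is neither free nor a surface group.

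Doubling this core gives a complete hyperbolic structure on the interior of $DP$. By \eqref{eq:geodesic} its volume is
\[
2V_C(N)=2V_R(N)\le2V_R(X_{\rm geod})=\vol(DM).
\]
By Proposition \ref{prop:limit}(1) and Lemma \ref{lem:filling}, $DM$ is a Dehn filling of $DP$. So (iv) shows that $N$ has no cusps.

Then $F_n$ is a homeomorphism. For large $n$ the isomorphism $F_{n*}\colon\Gamma\to\Gamma_n$ sends $\psi(\gamma)$ to $\psi_n(\gamma)$ for all $\gamma$ in a finite generating set. Hence $\psi$ is an isomorphism onto the convex co-compact group $\Gamma$. By (iii), $X_n$ converges in $\mathcal T$ to a structure whose core has totally geodesic boundary, that is, to $X_{\rm geod}$.
\end{proof}

We close with a remark that is not used above. For convex co-compact structures on an acylindrical $M$, bounded generation holds for \emph{any} choice of base points that gives a non-elementary geometrically finite limit $\Gamma$.

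Indeed, by \cite[Theorem 0.1]{Bow13} the radius of an embedded ball in the convex core is bounded in terms of the topology of $M$. The injectivity radius is also bounded along the boundary of the core, which is an incompressible hyperbolic surface of fixed area. So it is uniformly bounded on $C_n$. A limit of geodesics in $C_n$ then has bounded injectivity radius for $\Gamma$ and cannot end in $\Omega$. Thus $\Lambda_n\to\Lambda$, and Lemma \ref{lem:filling} applies. The map $\pi_1DP\to\pi_1DM$ is onto, and folding shows that $F_{n*}\colon\Gamma\to\Gamma_n$ is onto. The images of a finite generating set of $\Gamma$ are bounded and generate $\Gamma_n$. So Theorem \ref{thm:main} applies to every such sequence.

\end{document}
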